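# Bubbling solutions of the mean field equation on flat tori: classification without symmetry, and symmetry breaking at half periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartolucci, Gui, Hu, Jevnikar and Yang proved existence and uniqueness of *even* solutions of the mean field equation on a flat torus that blow up at the origin and a half period. We assume nothing about symmetry or the blow-up set. On every flat torus there are three or four two-bubble solutions up to translation, and we determine the number for all but finitely many tori. Evenness is automatic, up to translation, at non-degenerate half periods. At a degenerate half period it is governed by the sign of an explicit lattice sum, and both signs occur. The proof rests on a finite-dimensional description of all $m$-bubble solutions, for every $m$.

## 1. Introduction

Let $T=\mathbb C/\Lambda$ have area $1$. We study
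$$\Delta u+e^u=\rho\quad\text{on }T,\qquad \rho=8\pi m+\varepsilon. \tag{1}$$
Since $\int e^u=\rho$, this is the mean field equation $\Delta u+\rho(e^u/\int e^u-1)=0$ with the additive constant fixed. Let $-\Delta G=\delta_0-1$ and $\int G=0$. On the space $\mathcal C_m$ of $m$-tuples of distinct points, put
$$f(\xi)=\sum_{i<j}G(\xi_i-\xi_j).$$

### Previous results

Blow-up sets are critical points of $f$ [CL1]. Bartolucci, Jevnikar, Lee and Yang [BJLY] proved uniqueness of bubbling solutions on surfaces when the critical point is non-degenerate. The extensions [BYZ, WZ] keep this hypothesis at regular blow-up points. It never holds for (1), by translation invariance.

For (1), the best result I know is that of [BGHJY]. For $m=2$ and a half period $p$, there is exactly one *even* solution blowing up at $\{0,p\}$, and it is $p$-periodic. Blow-up at the other critical points of $G$ is raised in their Remark 2.3 but not treated.

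For related equations, [BGP] gives examples of non-uniqueness at degenerate critical points in planar domains, and [CLLW] classifies bubbling solutions modulo rotation on the disk.

We use the following facts about $G$.

- Its critical points are the three half periods and at most one further pair $\pm p$ [LW1].
- If that pair exists, all five critical points are non-degenerate [LW2, CFL].
- At most one half period is degenerate [CKLW].

### New results

**Theorem 1.** Fix $T$ and $m\ge1$. There are $M_0,\varepsilon_0>0$ such that the set $\mathcal S_\varepsilon$ of solutions of (1) with $\max u>M_0$ is empty for $-\varepsilon_0<\varepsilon\le0$, and has the following description for $0<\varepsilon<\varepsilon_0$.

There is a smooth function $f_\varepsilon$ on $\mathcal C_m$, invariant under permutations and isometries of $T$, with
$$\|f_\varepsilon-f\|_{C^k}\le C_k\varepsilon^{3/4}\quad\text{for every }k.$$
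Its unordered critical points are in isometry-equivariant bijection with $\mathcal S_\varepsilon$. The solution attached to $\xi$ satisfies $e^u-8\pi\sum\delta_{\xi_i}\rightharpoonup0$ as $\varepsilon\to0$.

We call the $\xi_i$ the *centres* of the solution.

**Corollary.** Let $\mathbf p$ be a critical point of $f$, and let $\Gamma$ be a group of isometries preserving $\{p_1,\dots,p_m\}$. Suppose every $\Gamma$-invariant null vector of $D^2f(\mathbf p)$ is a translation. Then for small $\varepsilon>0$ there is, up to translation, exactly one $\Gamma$-invariant solution with centres near $\mathbf p$.

For trivial $\Gamma$ this is uniqueness with no symmetry assumption. For $\Gamma=\{\pm1\}$ and any set of 2-torsion points the hypothesis is vacuous; the case $m=2$ recovers [BGHJY].

Now let $m=2$. If $p$ is a degenerate half period, then $D^2G(p)$ has trace $1$, so its kernel is spanned by a unit vector $v$. Put
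$$n_\nu=4\pi|\nu|^2,\qquad P(n)=(n-1)\log n-2,\qquad \Psi(n)=e^{-n/2}P(n),$$
$$\beta=\sum_{\mu\in p+\Lambda}\Big[2\Psi'(n_\mu)+16\pi(\mu\cdot v)^2\Psi''(n_\mu)\Big]-4\pi\sum_{\lambda\in\Lambda\setminus0}(\lambda\cdot v^\perp)^2\Psi(n_\lambda). \tag{2}$$

**Theorem 2.** Let $m=2$ and let $\varepsilon>0$ be small. Every $u\in\mathcal S_\varepsilon$ satisfies $u(\xi_1+\xi_2-x)=u(x)$, and $\xi_2-\xi_1$ is close to a critical point of $G$. For a critical point $p$, let $N(p)$ count the solutions with $\xi_2-\xi_1$ near $\pm p$, up to translation.

(a) For each half period $p$ there is an even, $p$-periodic solution with centres $0,p$.

(b) If $p$ is any non-degenerate critical point, then $N(p)=1$.

(c) If $p$ is degenerate, then $N(p)\in\{1,2\}$. Moreover $N(p)=1$ if $\beta>0$, and $N(p)=2$ if $\beta<0$.

(d) If $\beta<0$, the second solution has $\xi_2-\xi_1=p\pm x_\varepsilon v$, where
$$x_\varepsilon^2\sim\frac{3|\beta|}{8\pi\,\partial_v^4G(p)}\,\frac{\varepsilon}{|\log\varepsilon|}.$$
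It is not $p$-periodic, and no translate of it with centres near $0,p$ is even.

**Theorem 3.** Up to similarity, the tori with a degenerate half period are parametrized by one real-analytic curve. On this curve:

- $\beta<0$ near a rhombic torus;
- $\beta>0$ for all sufficiently thin tori;
- $\beta=0$ for only finitely many tori.

So on an open arc of these tori, the theorem of [BGHJY] is false without evenness, even modulo translations. The full count is as follows.

| Critical points of $G$ | Two-bubble solutions up to translation |
|---|---|
| five | 4 |
| three, all non-degenerate | 3 |
| three, one degenerate, $\beta>0$ | 3 |
| three, one degenerate, $\beta<0$ | 4 |

For the finitely many tori with $\beta=0$ the number is 3 or 4; I do not decide which.

The reduction method for Liouville equations goes back to [BP, CL2, dPKM, EGP], and an energy expansion like (9) below appears in [EF]. What we need in addition is a bijection with *all* bubbling solutions, control of all parameter derivatives, and the evaluation of the first correction to $f$.

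## 2. The reduction

### 2.1. The approximate solution

First, $|\nabla f|\to\infty$ as points collide. Indeed, if exactly the points with indices in $I$ tend to $c$, and $|I|\ge2$, then
$$\sum_{i\in I}(\xi_i-c)\cdot\nabla_if\to-\frac1{2\pi}\binom{|I|}2.$$
Fix $r_0$ so small that discs of radius $10r_0$ embed in $T$ and
$$\mathcal K=\{\xi:\operatorname{dist}(\xi_i,\xi_j)>10r_0\text{ for }i\neq j\}$$
contains $\{|\nabla f|\le1\}$.

The parameters are $\xi\in\mathcal K$ and a small $t=e^s$. Put $L=|s|$. All estimates are uniform in $\xi$, and $N$ denotes a varying exponent. We write $O_*(t^k)$ for a function of $(s,\xi)$ each of whose derivatives, including order zero, is $O(t^kL^N)$ for some $N$.

Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
$$r_i=\operatorname{dist}(x,\xi_i),\qquad \chi_i=\chi(r_i/r_0),\qquad B_i=\{r_i<r_0\},$$
$$\Phi=8\pi\sum_iG(x-\xi_i),\qquad a_i=\lim_{x\to\xi_i}r_i^4e^\Phi,\qquad d_i^2=ta_i,$$
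$$U_i=\log\frac{8d_i^2}{(d_i^2+r_i^2)^2},\qquad H_i=\Phi+\log\frac{r_i^4}{a_i}.$$
Near $\xi_i$ the function $H_i$ is smooth, with $H_i(\xi_i)=0$, $\nabla H_i(\xi_i)=8\pi\nabla_if$ and $\Delta H_i=8\pi m$. Define
$$W=\log 8t+\Phi-2\sum_i\chi_i\log(1+d_i^2/r_i^2),\qquad R=\Delta W+e^W-8\pi m.$$
Then
$$W=U_i+H_i,\qquad R=e^{U_i}(e^{H_i}-1)\qquad\text{in }B_i. \tag{3}$$
Outside $\bigcup B_i$ we have $R=O(t)$ and $e^W=8te^\Phi+O(t^2)$, with all derivatives in $(x,s,\xi)$. Also $\int W=\log8t+O_*(t)$.

### 2.2. The linear problem

Near $\xi_i$ write $y=(x-\xi_i)/d_i$. For $j=1,2$ define
$$\psi_0=1,\qquad\psi_{ij}=d_i^{-2}y_j\chi(|y|),$$
$$Y_i=\frac{2\chi_i}{1+|y|^2},\qquad Z_0=1-\sum_iY_i=\partial_sW,\qquad Z_{ij}=\frac{\chi_iy_j}{1+|y|^2}.$$
The index $\alpha$ ranges over $0$ and the pairs $ij$. By parity, the matrix $\int Z_\alpha\psi_{\alpha'}$ is diagonal, and its diagonal entries are bounded away from zero. With $V=\sum\chi_ie^{U_i}$, direct calculation gives, uniformly on $T$,
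$$(\Delta+V)Y_i=\chi_ie^{U_i}+O(t),\qquad(\Delta+V)Z_\alpha=O(\sqrt t). \tag{4}$$

Let $\varrho^2=t+\min r_i^2$, and set
$$\|h\|_*=\|\varrho h\|_{L^2},\qquad\|\phi\|=\|\phi\|_\infty+\|\Delta\phi\|_*.$$
Then $\|V\|_*+\|\psi_\alpha\|_*\le C$ and $\|e^W-V\|_*\le C\sqrt t$. Cauchy–Schwarz gives
$$\|h\|_{L^1}\le CL^{1/2}\|h\|_*,\qquad\|G*h\|_\infty\le CL^{3/2}\|h\|_*. \tag{5}$$

**Lemma 1.** For small $t$, the map
$$(\phi,c)\mapsto(h,b)=\Big(\Delta\phi+e^W\phi-\sum c_\alpha\psi_\alpha,\ \big(\textstyle\int\psi_\alpha\phi\big)_\alpha\Big)$$
is an isomorphism from $H^2\times\mathbb R^{2m+1}$ to $L^2\times\mathbb R^{2m+1}$, and
$$\|\phi\|+|c|\le CL^2(\|h\|_*+|b|).$$

*Proof.* The map is Fredholm of index zero, so the estimate suffices. Subtracting a combination of $1$ and the $d_i^2\psi_{ij}$, which have bounded norm, we may assume $b=0$. Testing with $Z_\alpha$ gives
$$|c|\le CL^{1/2}(\|h\|_*+\sqrt t\,\|\phi\|_\infty).$$
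It therefore suffices to bound $\|\phi\|_\infty$.

Suppose that $\|\phi\|_\infty=1$ and $L^2\|h\|_*\to0$ along a sequence $t\to0$. Then $\tilde h=(\Delta+V)\phi$ satisfies $\|\tilde h\|_*=o(L^{-3/2})$. Testing with $Y_i$ gives
$$\int\chi_ie^{U_i}\phi=o(1/L).$$

The bounded solutions of $\Delta\phi+8(1+|y|^2)^{-2}\phi=0$ on $\mathbb R^2$ are spanned by $\frac{|y|^2-1}{|y|^2+1}$ and $\frac{y_j}{1+|y|^2}$ [BP]. By elliptic estimates and the constraints, along a subsequence,
$$\phi(\xi_i+d_iy)\to \gamma_i\frac{|y|^2-1}{|y|^2+1}$$
locally uniformly, for some constants $\gamma_i$.

Put $g_i=\chi_ie^{U_i}(\phi-\gamma_iZ_0)$. Integrating (4) gives $\int\chi_ie^{U_i}Z_0=O(t)$. Hence
$$\int g_i=o(1/L),\qquad |g_i|\le o(1)\,d_i^{-2}(1+|y|)^{-3}.$$
For $x,x'$ within $3r_0$ of $\xi_i$,
$$-2\pi G(x-x')=\log\big(d_i(1+|y|)\big)+\log\frac{|y-y'|}{1+|y|}+O(1).$$
The first term is $O(L)$ and does not depend on $x'$. The second is bounded in $L^1((1+|y'|)^{-3}dy')$, uniformly in $y$. For other $x$ the kernel is bounded on the support of $g_i$. Thus $G*g_i\to0$ uniformly.

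By (4),
$$-\Delta\Big(\phi+\sum\gamma_iY_i\Big)=\sum g_i-\tilde h+O(t).$$
The function $\phi+\sum\gamma_iY_i$ has mean $o(1)$, so by (5) it tends to zero uniformly. Its value at $\xi_i$ tends to $\gamma_i$. Hence all $\gamma_i$ vanish and $\phi\to0$ uniformly, a contradiction. ∎

### 2.3. The nonlinear problem and its derivatives

We have $\|R\|_*\le C\sqrt t$. By Lemma 1 and the contraction principle, there is a unique pair $(\phi,c)$ with $\|\phi\|_\infty\le L^{-3}$ such that $u_{s,\xi}=W+\phi$ satisfies
$$\Delta u_{s,\xi}+e^{u_{s,\xi}}=8\pi m+\sum c_\alpha\psi_\alpha,\qquad\int\psi_\alpha\phi=0. \tag{6}$$
Moreover $\|\phi\|+|c|\le CL^2\|R\|_*$. The implicit function theorem and elliptic regularity show that $\phi$ is smooth in $(x,s,\xi)$. By uniqueness, the construction commutes with isometries and permutations.

Put
$$J(u)=\int\Big(\tfrac12|\nabla u|^2-e^u+8\pi mu\Big),\qquad\Theta=J(u_{s,\xi})-J(W).$$
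Given constant vector fields $\partial_1,\dots,\partial_k$ on the $(s,\xi)$-space and $I\subset\{1,\dots,k\}$, write $\partial_I=\prod_{l\in I}\partial_l$ and
$$e_I=t+\sqrt t\,\max_{I'\subset I}|\partial_{I'}\nabla f|.$$

**Lemma 2.** We have
$$|\partial_I\Theta|\le CL^N\sum_{I'\subset I}e_{I'}\,e_{I\setminus I'}.$$
In particular, $\Theta=O_*(t)$.

*Proof.* We differentiate in a frame that moves with the bubbles. If $\partial$ has components $\dot\xi_i$, put
$$\mathcal D=\partial+\sum_i\chi_i\,\dot\xi_i\cdot\nabla_x,$$
and let $\mathcal D_I$ be the ordered product of these lifts. For any function $g$,
$$\partial\int g=\int\Big(\mathcal Dg+g\sum_i\dot\xi_i\cdot\nabla\chi_i\Big). \tag{7}$$

In $B_i$ the operator $\mathcal D$ annihilates $x-\xi_i$. Hence $|\mathcal D_IW|\le C$ for $I\ne\emptyset$, and $\mathcal D_I\psi_\alpha$ is bounded in $\|\cdot\|_*$ and in $L^1$. By (3),
$$R=8\pi\sum_i\chi_ie^{U_i}\nabla_if\cdot(x-\xi_i)+R',\qquad|\mathcal D_IR'|\le Ct\varrho^{-2}.$$
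Therefore $\|\mathcal D_IR\|_*\le CLe_I$.

We claim that
$$\|\mathcal D_I\phi\|+\|\mathcal D_I\Delta\phi\|_*+|\partial_Ic|\le CL^Ne_I. \tag{8}$$
This is known for $I=\emptyset$. For the inductive step, apply $\mathcal D_I$ to
$$\Delta\phi+e^W(e^\phi-1)+R=\sum c_\alpha\psi_\alpha.$$
The difference $\mathcal D_I\Delta\phi-\Delta\mathcal D_I\phi$ is a sum of operators in $x$ of order at most two, applied to $\mathcal D_{I'}\phi$ with $I'\subsetneq I$. Their coefficients are bounded and supported in the annuli $r_0\le r_i\le2r_0$. Interior $H^2$ estimates bound these terms in $\|\cdot\|_*$ by $C\|\mathcal D_{I'}\phi\|$.

Every other lower-order term contains a factor $e^\phi-1$, $\mathcal D_{I'}\phi$ or $\partial_{I'}c$ with $I'\subsetneq I$. Thus
$$\Big\|(\Delta+e^{W+\phi})\mathcal D_I\phi-\sum(\partial_Ic_\alpha)\psi_\alpha\Big\|_*\le CL^Ne_I.$$
Differentiating the constraints with (7) gives $|\int\psi_\alpha\mathcal D_I\phi|\le CL^Ne_I$. Since $\|e^{W+\phi}-e^W\|_*\le CL^{-3}$, Lemma 1 yields (8).

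Finally,
$$\Theta=-\int\Big(R\phi+\tfrac12\phi\Delta\phi+e^W(e^\phi-1-\phi)\Big).$$
Each term contains two factors from among $R,\phi,\Delta\phi$. Differentiating with (7), and using (5) and (8), proves the lemma. ∎

### 2.4. The reduced energy

The mean of $e^{H_i}$ over the circle $r_i=r$ is $1+\kappa_ir^2+O(r^4)$, where
$$\kappa_i=2\pi m+16\pi^2|\nabla_if|^2.$$
Hence the finite part
$$D(\xi)=\lim_{r\to0}\Big[\int_{\{\min r_i>r\}}e^\Phi-\sum_ia_i\Big(\frac\pi{r^2}-2\pi\kappa_i\log r\Big)\Big]$$
exists and is smooth in $\xi$. Put $F_\varepsilon(s,\xi)=J(u_{s,\xi})+\varepsilon\int u_{s,\xi}$.

**Lemma 3.** For a constant $C_0$,
$$\begin{aligned}F_\varepsilon={}&C_0-64\pi^2f+\varepsilon\big(\log8t+O_*(t)\big)\\&+8\pi\sum_i\kappa_id_i^2(\log d_i^2+1)-8tD+\Theta+O_*(t^2).\end{aligned} \tag{9}$$

*Proof.* Since $\int\phi=0$, it suffices to expand $J(W)$. We have
$$\partial_sJ(W)=-\int RZ_0=8\pi m-\int e^W+\sum_i\int RY_i.$$
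Up to $O_*(t^2)$, radial integration gives
$$\int_{B_i}e^{U_i}=8\pi-\frac{8\pi d_i^2}{r_0^2},\qquad\int_{B_i}r_i^2e^{U_i}=8\pi d_i^2\Big(\log\frac{r_0^2}{d_i^2}-1\Big),\qquad\int RY_i=8\pi\kappa_id_i^2.$$
Against the $O(r^4)$ part of the circle mean, we may replace $e^{U_i}$ by $8d_i^2r_i^{-4}$. The error in the integrand, and its $\mathcal D$-derivatives, are $O(t^2\varrho^{-2})$. Consequently
$$\int e^W=8\pi m-8\pi\sum\kappa_id_i^2(\log d_i^2+1)+8tD+O_*(t^2),$$
and so
$$\partial_sJ(W)=8\pi\sum\kappa_id_i^2(\log d_i^2+2)-8tD+O_*(t^2).$$

To find the limit of $J(W)$ as $t\to0$, cut $T$ along the circles $r_i=r=t^{1/4}$. By Green's formula, the exterior contributes $4\pi\sum(\log a_i-4\log r)+o(1)$ to $\frac12\int|\nabla W|^2$. The $i$-th disc contributes $8\pi(\log(r^2/d_i^2)-1)+o(1)$. Hence
$$J(W)\to\text{const}-4\pi\sum\log a_i=C_0-64\pi^2f.$$
Integrating $\partial_sJ(W)$ from $s=-\infty$ gives (9). ∎

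### 2.5. Every bubbling solution is obtained exactly once

We use the following results of Li [Li] and Chen–Lin [CL1], as collected in [BJLY, §2].

*Let $u_n$ solve (1), with $\varepsilon_n\to0$ and $\lambda_n=\max u_n\to\infty$. Along a subsequence, $e^{u_n}\rightharpoonup8\pi\sum\delta_{p_i}$ for a critical point $\mathbf p\in\mathcal C_m$ of $f$. Let $x_i$ maximize $u_n$ near $p_i$, and put $\hat d_i^2=8e^{-u_n(x_i)}$. Then $\hat d_i^2\asymp e^{-\lambda_n}$ and $0<\varepsilon_n\asymp\lambda_ne^{-\lambda_n}$. For small fixed $r$, with errors $O(e^{-\lambda_n/2})$,*
$$u_n=\log\frac{8\hat d_i^2}{(\hat d_i^2+|x-x_i|^2)^2}+\hat H_i\quad\text{in }B_r(x_i),$$
$$u_n=\int u_n+8\pi\sum_jG(x-x_j)\quad\text{outside }\bigcup_jB_{r/2}(x_j).$$
*Here $\hat H_i$ is the function $H_i$ of the configuration $\mathbf p$, minus its value at $x_i$.*

Take $\xi=(x_i)$ and $\log8t=\int u_n$. The function $\hat H_i-H_i+\log(\hat d_i^2/d_i^2)$ is harmonic in $B_r(x_i)$. Comparing the two expansions shows that it is $O(e^{-\lambda_n/2})$ on the boundary, hence also inside. Evaluating at $x_i$ controls $\hat d_i/d_i$, and we obtain
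$$\|u_n-W\|_\infty=O(\sqrt t),\qquad\varepsilon_n\asymp tL. \tag{10}$$

**Lemma 4.** For small $t$ the following hold.

(i) $u_{s,\xi}$ solves (1) if and only if $(s,\xi)$ is a critical point of $F_\varepsilon$.

(ii) $u_{s,\xi}$ determines $s$ and the unordered configuration $\xi$.

(iii) For large $n$, the solution $u_n$ above equals some $u_{s,\xi}$ with $\varepsilon_n\asymp tL$.

*Proof.* Near a parameter $(s^0,\xi^0)$, use the coordinates $\theta=(s-s^0,(\xi_i-\xi_i^0)/d_i^0)$. For $|\theta|\le1$, the first two $\theta$-derivatives of $W$ are bounded in $L^\infty$, and those of $\psi_\alpha$ are bounded in $L^1$. At $\theta=0$ the first derivatives of $W$ are $Z_0$ and $4Z_{ij}+O(\sqrt t)$. So the matrix $\int\psi_\alpha\partial_\theta W$ is uniformly invertible there.

The inverse function theorem now gives:

(∗) If $\omega=\|w-W|_{\theta=0}\|_\infty$ is small, then the equations $\int\psi_\alpha(w-W)=0$ have exactly one solution $\theta$ in a ball of fixed radius, and this solution is $O(\omega)$.

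For (i), equation (6) gives
$$\partial_\theta F_\varepsilon=-\int\Big(\sum c_\alpha\psi_\alpha-\varepsilon\psi_0\Big)\partial_\theta u_{s,\xi}.$$
The matrix
$$\int\psi_\alpha\partial_\theta u_{s,\xi}=\int\psi_\alpha\partial_\theta W-\int\phi\,\partial_\theta\psi_\alpha$$
is invertible. So criticality is equivalent to $c_0=\varepsilon$ and $c_{ij}=0$.

For (ii), if $u_{s,\xi}=u_{s',\xi'}$, then $\|W-W'\|_\infty=o(1)$. Integrating gives $s-s'=o(1)$. Evaluating (3) at the centres then gives $|\xi_i-\xi_i'|=o(d_i)$ after relabelling. Apply the uniqueness in (∗).

For (iii), use (10) and (∗) to choose parameters for which $u_n-W$ satisfies the constraints and is $O(\sqrt t)$. Then $u_n$ solves (6) with $c_0=\varepsilon_n$ and $c_{ij}=0$. By uniqueness it equals $u_{s,\xi}$. ∎

### 2.6. Proof of Theorem 1 and the Corollary

By Lemma 4 and a contradiction argument, we can choose $M_0,\varepsilon_0$ with the following property. Every $u\in\mathcal S_\varepsilon$ with $|\varepsilon|<\varepsilon_0$ has $\varepsilon>0$ and comes from a critical point of $F_\varepsilon$ in the window
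$$\varepsilon|\log\varepsilon|^{-2}\le t\le\varepsilon.$$
Conversely, after decreasing $\varepsilon_0$, every such critical point gives an element of $\mathcal S_\varepsilon$.

Put $\eta=\exp(-|\log\varepsilon|^{1/2})$. By (9), these critical points satisfy $|\nabla f|\le C\varepsilon L^N<\eta$.

On $\{|\nabla f|<3\eta\}$, Lemma 2 bounds $\partial_s\Theta$ and $\partial_s^2\Theta$ by $CL^N(t\eta^2+t^2)=o(t)$. With $A_0=16\pi^2m\sum a_i$, we get
$$\partial_sF_\varepsilon=\varepsilon-A_0tL+O(t),\qquad\partial_s^2F_\varepsilon=-A_0tL+O(t).$$
So $\partial_sF_\varepsilon$ has exactly one zero $s_\varepsilon(\xi)$ in the window, and there
$$t\sim\frac{\varepsilon}{A_0|\log\varepsilon|}. \tag{11}$$

Since $\partial_sF_\varepsilon-\varepsilon=O_*(t)$, implicit differentiation shows that every derivative of $s_\varepsilon$ is $O(L^N)$. Hence
$$\tilde f_\varepsilon(\xi)=\frac{C_0-F_\varepsilon(s_\varepsilon(\xi),\xi)}{64\pi^2}$$
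differs from $f$ by $O(\varepsilon L^N)$ in each $C^k$. Define
$$f_\varepsilon=f+\chi(|\nabla f|/\eta)\,(\tilde f_\varepsilon-f).$$
Then $\|f_\varepsilon-f\|_{C^k}\le C\varepsilon L^N\eta^{-k}\le C_k\varepsilon^{3/4}$. The critical points of $f_\varepsilon$ therefore lie in $\{|\nabla f|<\eta\}$, where $f_\varepsilon=\tilde f_\varepsilon$.

Lemma 4 gives the bijection. Every step is equivariant, and (3) gives the concentration. This proves Theorem 1.

For the Corollary, $\Gamma$-invariant solutions correspond to $\Gamma$-fixed critical configurations. Near $\mathbf p$ the fixed configurations form an affine space, and $\nabla f_\varepsilon$ is tangent to it. Modulo the translations that this space contains, the restriction of $f$ has a non-degenerate critical point at $\mathbf p$. Since $f_\varepsilon\to f$ in $C^2$, the restriction of $f_\varepsilon$ has exactly one critical point nearby, modulo those translations. ∎

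## 3. Degenerate half periods

The degenerate tori have been studied in [LW1, CKLW]. We prove directly the two facts we need.

Rescale the lattice to $\mathbb Z+\tau\mathbb Z$. Put
$$q=e^{\pi i\tau},\qquad\ell=\pi\operatorname{Im}\tau,\qquad r=|q|=e^{-\ell}.$$
We may choose $\operatorname{Im}\tau\ge\sqrt3/2$, so that $r<0.0659$. The estimates below hold for all $r<0.066$.

Write $z=x+iy$ and $w=X+iY=-2\pi iz$. For $|X|<\ell$, the classical product formula for $G$ gives, up to additive constants,
$$\begin{aligned}G(z)&=\frac{X^2}{8\pi\ell}-\frac1{2\pi}\log\Big|\sinh\frac w2\Big|+\frac1\pi\operatorname{Re}\sum_{n\ge1}\frac{q^{2n}\cosh nw}{n(1-q^{2n})},\\G\Big(z+\frac\tau2\Big)&=\frac{X^2}{8\pi\ell}+\frac1\pi\operatorname{Re}\sum_{n\ge1}\frac{q^n\cosh nw}{n(1-q^{2n})}.\end{aligned} \tag{12}$$
In particular,
$$G_{xx}(\tfrac12)=\frac\pi2-4\pi\operatorname{Re}\sum_{n\ge1}\frac{(-1)^nnq^{2n}}{1-q^{2n}}. \tag{13}$$
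For $r<0.066$ this exceeds $1.5$, while $\Delta G=\pi/\ell<1.2$. So $1/2$ is a non-degenerate saddle. Replacing $\tau$ by $\tau+1$ and reflecting if necessary, we may take the degenerate half period to be $p=\tau/2$, with $q=re^{i\varphi}$ and $0\le\varphi\le\pi$.

Put
$$S=\sum_{n\ge1}\frac{nq^n}{1-q^{2n}},\qquad S_3=\sum_{n\ge1}\frac{n^3q^n}{1-q^{2n}}.$$
The quadratic part of $G$ at $p$ is $\pi y^2/(2\ell)-2\pi\operatorname{Re}(Sz^2)$. It is degenerate exactly when
$$\operatorname{Re}(1/S)=-4\ell, \tag{14}$$
and its null direction is then $1/(iS)$.

**Lemma 5.** For each $0<r<0.066$, equation (14) has exactly one solution $\varphi(r)\in[0,\pi]$, and $\varphi(r)$ is real-analytic. At each such torus, $\partial_v^4G(p)>0$.

*Proof.* We have $S=q+2q^2+4q^3+4q^4+\cdots$. For $n\ge5$ the $n$-th coefficient lies between $0$ and $n(n+1)/2\le2^{n-1}$. Thus $|S-q/(1-2q)|\le8r^4/(1-2r)$. It follows that
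$$1/S=1/q-2+e(q),\qquad|e(q)|\le15r^2\quad(r\le0.1),$$
with $e$ holomorphic. Equation (14) becomes
$$\cos\varphi+r\operatorname{Re}e(re^{i\varphi})=r(2-4\ell)\in(-0.6,0).$$
The second term on the left is smaller than $0.005$ in modulus. By Cauchy's estimate, its $\varphi$-derivative is smaller than $0.02$ in modulus. So a root exists, and at every root the left side has negative derivative. This proves the first assertion.

At a root, $\operatorname{Re}(1/q)<0$. Hence $|1/q-2|\ge1/r+r$, while $|e|\le r$. Together with the triangle inequality this gives $0.87r\le|S|\le r$.

Write $\arg S=\pm(\pi/2+\gamma)$ with $0<\gamma\le\pi/2$. By (14), $\sin\gamma=4\ell|S|$, so
$$9.4r\le\sin\gamma\le0.72.$$
Also
$$|S_3-S|\le\frac{6r^2}{(1-r)^4(1-r^4)}\le7.9r^2.$$
So $\vartheta=|\arg(S_3/S)|$ is acute, with $\sin\vartheta\le9.1r$. Thus $\vartheta<\gamma<47^\circ$ and $\vartheta<37^\circ$.

By (12), $\partial_v^4G(p)$ is a positive multiple of $\operatorname{Re}(S_3/S^4)$, hence of $\sin(3\gamma\pm\vartheta)$. This is positive, because $0<3\gamma\pm\vartheta<178^\circ$. ∎

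## 4. The invariant β

Return to area one. Let $m=2$ and $\xi=(0,\zeta)$. Write $a=a_1=a_2$, a constant multiple of $e^{8\pi G(\zeta)}$, and $D=D(\zeta)$.

At a degenerate half period $p$, the function $G$ is even about $p$, so
$$\nabla G(p+xv)=O(x^3),\qquad a(p+xv)=a(p)+O(x^4). \tag{15}$$

### 4.1. Two formulas

**Lemma 6.** At a degenerate half period,
$$32\pi^3a\beta=\partial_v^2D(p)=-64\pi^2\,\mathrm{p.v.}\!\int_Te^{\Phi(z)}\,\partial_vG(z)\,\partial_vG(z+p). \tag{16}$$
The principal value is taken with discs around $0$ and $p$.

*Proof of the first equality.* Let $\sigma$ be the classical modified Weierstrass function. It is odd and entire, $\sigma'(0)=1$, and $|\sigma(z)|e^{-\pi|z|^2/2}$ is a constant multiple of $e^{-2\pi G(z)}$. It satisfies
$$\sigma(z+\lambda)^2=\sigma(z)^2e^{2\pi\bar\lambda z+\pi|\lambda|^2}\qquad(\lambda\in\Lambda).$$
Define
$$M(z)=\frac{\sigma(\zeta)^2e^{-2\pi\bar\zeta z}}{\sigma(z)^2\sigma(z-\zeta)^2}=\frac1{z^2}+\frac gz+\cdots.$$
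Then $e^\Phi/a=e^{4\pi|z|^2}|M|^2$ and $|g|=4\pi|\nabla G(\zeta)|$. In particular, $M$ has Gaussian decay away from its set of poles $\mathcal P=\Lambda\cup(\zeta+\Lambda)$.

For $\nu\in\mathcal P$, the transformation law gives
$$M(\nu+z)e^{4\pi\bar\nu z}=\omega_\nu M(\pm z). \tag{17}$$
The sign is $+$ on $\Lambda$ and $-$ on $\zeta+\Lambda$, and
$$\omega_\lambda=e^{-2\pi|\lambda|^2+4\pi i\operatorname{Im}(\bar\lambda\zeta)}\quad(\lambda\in\Lambda),\qquad\omega_\mu=e^{-2\pi|\mu|^2}\quad(\mu\in\zeta+\Lambda).$$

For $w\notin\mathcal P$, the residues of $z\mapsto M(z)e^{4\pi\bar wz}/(w-z)$ sum to zero, by Gaussian decay. Multiplying this identity by $\overline{M(w)}$ and using (17) gives
$$\frac{e^{\Phi(w)}}a=\sum_{\nu\in\mathcal P}K(\pm(w-\nu)),\qquad K(w)=\overline{M(w)}\Big(\frac1{w^2}+\frac{g+4\pi\bar w}w\Big).$$

Let $\Omega_r$ be the plane with the discs of small radius $r$ around $\mathcal P$ removed. It is invariant under all the maps $w\mapsto\pm(w-\nu)$ in this sum. Unfolding, and using that the left side is real,
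$$\frac1{2a}\int_{\Omega_r/\Lambda}e^\Phi=\int_{\Omega_r}\bar K=\int_{\Omega_r}\partial_{\bar w}(M\,\Xi),$$
where
$$\Xi=-\frac1{\bar w}+(\bar g+4\pi w)\log(4\pi|w|^2).$$

Apply Stokes' theorem. The circle around $0$ contributes exactly
$$\frac\pi{r^2}-\pi(4\pi+|g|^2)\log(4\pi r^2).$$
As $r\to0$, the circle around $\nu\ne0$ contributes
$$-\pi\omega_\nu\big[\partial_w\Xi+(\pm g-4\pi\bar\nu)\Xi\big](\nu)=4\pi^2\omega_\nu P(n_\nu)+O(|g|e^{-|\nu|^2}).$$
Since $\kappa_i=4\pi+|g|^2$, the divergent terms are those subtracted in the definition of $D$. Therefore
$$\frac{D(\zeta)}{8\pi^2a}=-\log4\pi+\sum_{\lambda\in\Lambda\setminus0}\Psi(n_\lambda)\cos\big(4\pi\operatorname{Im}(\bar\lambda\zeta)\big)+\sum_{\mu\in\zeta+\Lambda}\Psi(n_\mu)+O(|g|).$$

Set $\zeta=p+xv$ and differentiate twice at $x=0$. By (15), neither $a$ nor the remainder contributes. Since $4\pi\operatorname{Im}(\bar\lambda p)\in2\pi\mathbb Z$, the two sums contribute $4\pi\beta$.

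*Proof of the second equality.* Let $E$ be the distribution given by the finite part of $e^{8\pi G}$, taken with discs. Then $D=E*E$ away from $0$, so $\partial_v^2D=\partial_vE*\partial_vE$.

Localize this convolution, evaluated at $p$, near each of its two singularities. Near $0$, the distribution $\partial_vE$ is paired with the smooth function $(\partial_vE)(p-z)$. The function $\partial_vG(p-z)$ is harmonic, odd, and has zero gradient at $0$. So the test function is a harmonic cubic plus $O(|z|^5)$.

The boundary term in the integration by parts on $|z|=r$ is therefore a multiple of $\int_0^{2\pi}\cos(3\theta+c)\cos\theta\,d\theta=0$, plus $o(1)$. The leading term of the integrand also has zero angular mean. So the pairing equals the principal value of the pointwise product. The same holds at $p$, and (16) follows. ∎

### 4.2. A rhombic torus with β < 0

Take $\tau=\frac12+ib$ and $p=\frac12$. Put $B=4\pi b$, $A=4\pi^2/B$ and $Q=e^{-B/2}$. By reflection, $G_{xy}(p)=0$. Formula (13), which holds for every $\tau$, gives
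$$\frac{G_{yy}(p)}{2\pi}=\frac2B-\frac14+2\sum_{n\ge1}\frac{nQ^n}{1-(-Q)^n}.$$
The right side exceeds $2\cdot10^{-4}$ at $B=8.85$ and is below $-10^{-4}$ at $B=8.86$. Three terms suffice to check this, since the rest total less than $10^{-6}$.

So $p$ is degenerate, with $v=i$, for some $B\in[8.85,8.86]$. Then $A\in[4.455,4.461]$.

After normalizing the area, the points in (2) are $(j/2+ikb)/\sqrt b$, and $n=Aj^2+Bk^2$. Such a point lies in $\Lambda$ exactly when $j+k$ is even. Its contribution to $\beta$ is $e^{-n/2}\Pi$, where
$$\Pi=-Aj^2P(n)\qquad(j+k\text{ even}),$$
$$\Pi=(3-n)\log n+4-\frac2n+Bk^2\Big((n-5)\log n-6+\frac8n+\frac4{n^2}\Big)\qquad(j+k\text{ odd}).$$
Inserting the endpoints of the intervals for $A$ and $B$ gives the following bounds.

| $(j,k)$ | $e^{-n/2}$ | $\Pi$ | total contribution |
|---|---|---|---|
| $(\pm1,0)$ | $<0.108$ | $<1.38$ | $<0.299$ |
| $(0,\pm1)$ | $<0.012$ | $<21$ | $<0.504$ |
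| $(\pm1,\pm1)$ | $>0.00128$ | $<-132$ | $<-0.675$ |
| $(\pm2,0)$ | $>0.000133$ | $<-827$ | $<-0.219$ |

The remaining even terms are non-positive. The remaining odd terms satisfy $\Pi\le n^2\log n$.

The four terms $(\pm2,\pm1)$ have $n>26.6$ and total less than $0.016$. All other odd terms have $n>39.8$, where $e^{-n/2}n^2\log n<10^{-3}e^{-n/10}$. Moreover
$$\sum_{j,k}e^{-n/10}\le\big(1+\sqrt{10\pi/A}\big)\big(1+\sqrt{10\pi/B}\big)<11.$$
Hence
$$\beta<0.299+0.504-0.675-0.219+0.016+0.011<0.$$

### 4.3. Thin tori have β > 0

Use the notation of §3 and let $\ell\to\infty$ along the curve (14). The sign of the integral in (16) is unaffected by rescaling the torus or $v$, so we take $v=1/(iS)$. The integrand is $p$-periodic, so we integrate only over
$$\Sigma=\{|X|\le\ell/2,\ |Y|\le\pi\}.$$

By (12) and (14),
$$\partial_vG(z)=h_0+h_1,\qquad\partial_vG(z+p)=k_0+k_1,$$
and $e^\Phi$ is a positive constant times $W_0(1+\omega)$. The main terms are
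$$h_0=2X+\operatorname{Re}\frac{\coth(w/2)}{2S},\qquad k_0=2\operatorname{Re}(w-\sinh w),\qquad W_0=\frac{e^{2X^2/\ell}}{(\cosh X-\cos Y)^2}.$$
The corrections are
$$h_1=-\operatorname{Re}\frac2S\sum_{n\ge1}\frac{q^{2n}\sinh nw}{1-q^{2n}},\qquad k_1=-\operatorname{Re}\frac2S\sum_{n\ge2}\frac{q^n(\sinh nw-n\sinh w)}{1-q^{2n}},$$
$$\log(1+\omega)=8\operatorname{Re}\sum_{n\ge1}\frac{q^n\cosh nw}{n(1-q^n)}.$$

**The corrections contribute $O(1)$.** On $\Sigma\cap\{|w|\ge1\}$ we have
$$W_0\le Ce^{2X^2/\ell-2|X|},\qquad|h_0|\le Cr^{-1}e^{-|X|},\qquad|k_0|\le Ce^{|X|}.$$
The functions $W_0\omega$, $h_1$ and $k_1$ obey the respective bounds multiplied by $re^{|X|}\le1$. So the total correction to the integrand is $O(e^{2X^2/\ell-|X|})$, which has bounded integral over $|X|\le\ell/2$.

On $|w|\le1$, each correction term has the form
$$|w|^{-4}g_0\operatorname{Re}(g_1/w)\operatorname{Re}(w^3g_2),$$
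where the product of the $C^1$ norms of $g_0,g_1,g_2$ is bounded. Its leading part has zero angular mean, so its principal value is bounded.

**The main term.** The product $W_0k_0$ is even in $Y$. By (14), the part of $h_0$ that is even in $Y$ equals
$$2X-\frac{2\ell\sinh X}{\cosh X-\cos Y}.$$
The term $2X$ contributes $O(1)$. Indeed, its integrand is bounded near $0$, $e^{2X^2/\ell}\le e^{|X|}$ on $\Sigma$, and for $X>0$,
$$\int_{-\pi}^\pi\frac{X-\sinh X\cos Y}{(\cosh X-\cos Y)^2}\,dY=2\pi\,\frac{X\cosh X-\sinh X}{\sinh^3X}.$$
The other term contributes $-4\ell I_\ell$, where
$$I_\ell=\mathrm{p.v.}\!\int_\Sigma e^{2X^2/\ell}\,\frac{(X-\sinh X\cos Y)\sinh X}{(\cosh X-\cos Y)^3}.$$

For $X>0$, the $Y$-integral of this last fraction is
$$\pi\,\frac{X(2\cosh^2X+1)-3\sinh X\cosh X}{\sinh^4X}=\pi\frac d{dX}\,\frac{\sinh X-X\cosh X}{\sinh^3X}.$$
This is $O((1+X)e^{-2X})$, and its integral over $(0,\infty)$ is $\pi/3$. The half $X<0$ gives the same.

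It remains to account for the difference between excising discs and excising strips. Near $0$, with $\theta=\arg w$, the integrand is
$$-\tfrac23(\cos2\theta+\cos4\theta)|w|^{-2}+O(1).$$
Its integral over $\{|X|<\delta<|w|\}$ tends, as $\delta\to0$, to
$$\frac23\int_0^{2\pi}(\cos2\theta+\cos4\theta)\log|\cos\theta|\,d\theta=\frac\pi3.$$
By dominated convergence, $I_\ell\to\pi$.

So the integral in (16) is a positive multiple of $-4\pi\ell+o(\ell)$. Hence $\beta>0$ for large $\ell$.

### 4.4. Proof of Theorem 3

By §3, every torus with a degenerate half period occurs on the curve of Lemma 5 with $r\le0.0659$. The normalized lattice, $p$ and $v$ are analytic in $r\in(0,0.066)$. The series (2) converges normally in a complex neighbourhood of each such $r$, so $\beta$ is analytic.

By §4.3, $\beta$ is positive near $r=0$. It therefore has finitely many zeros in $(0,0.0659]$. By §4.2, it is negative on an open arc through a rhombic torus. ∎

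## 5. Proof of Theorem 2

By invariance, $f_\varepsilon(\xi)=G_\varepsilon(\xi_2-\xi_1)$, where $G_\varepsilon$ is even and $\|G_\varepsilon-G\|_{C^k}\le C_k\varepsilon^{3/4}$. Solutions up to translation correspond to pairs $\pm\zeta$ of critical points of $G_\varepsilon$. These lie close to critical points of $G$.

The map $x\mapsto\xi_1+\xi_2-x$ preserves the set of centres, so it preserves the solution.

Each half period $p$ is a critical point of the even function $G_\varepsilon$. The set $\{0,p\}$ is preserved by $x\mapsto-x$ and by $x\mapsto x+p$. This proves (a). Part (b) follows from the $C^2$ convergence.

Now let $p$ be degenerate. Since $\partial_{v^\perp}^2G(p)=1$, the equation
$$\partial_{v^\perp}G_\varepsilon(p+xv+yv^\perp)=0$$
has a unique small solution $y=y_\varepsilon(x)$, and $y_\varepsilon$ is odd. Critical points of $G_\varepsilon$ near $p$ correspond to critical points of the even function
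$$g_\varepsilon(x)=G_\varepsilon(p+xv+y_\varepsilon(x)v^\perp).$$

For $G$ itself, $y_0(x)=O(x^3)$. Hence $g_0''(0)=0$, and $g_0^{(4)}(0)=\partial_v^4G(p)>0$ by Lemma 5. Since $g_\varepsilon\to g_0$ smoothly, there is a fixed $x_0>0$ such that, for small $\varepsilon$,
$$g_\varepsilon^{(4)}>0\ \text{ on }[-x_0,x_0],\qquad g_\varepsilon'(x_0)>0.$$
The odd function $g_\varepsilon'$ is therefore strictly convex on $[0,x_0]$. It has exactly one zero in $(0,x_0]$ if $g_\varepsilon''(0)<0$, and none otherwise. The zeros $\pm x$ give the same pair $\pm\zeta$. Hence $N(p)=2$ if $g_\varepsilon''(0)<0$, and $N(p)=1$ otherwise.

It remains to compute $g_\varepsilon''(0)$. By evenness, $\nabla_\zeta F_\varepsilon(s,p)=0$ for all $s$. So
$$D^2G_\varepsilon(p)=-\frac1{64\pi^2}D^2_\zeta F_\varepsilon(s_\varepsilon,p).$$
By (15), the terms of (9) involving $f$, $d_i$ and $\kappa_i$ have zero second $v$-derivative at $p$.

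Apply Lemma 2 at $p$ with $\partial_1=\partial_2=\partial_v$. There $e_\emptyset=e_{\{1\}}=e_{\{2\}}=t$ and $e_{\{1,2\}}=O(\sqrt t)$. Hence $\partial_v^2\Theta=O(t^{3/2}L^N)$. By Lemma 6,
$$\partial_v^2G_\varepsilon(p)=\frac t{8\pi^2}\,\partial_v^2D(p)+o(t)=4\pi at\beta+o(t).$$
The mixed derivative $\partial_v\partial_{v^\perp}G_\varepsilon(p)$ is $O(\varepsilon^{3/4})$, so it changes $g_\varepsilon''(0)$ only by $O(\varepsilon^{3/2})$. Using (11) with $A_0=64\pi^2a$, we obtain
$$g_\varepsilon''(0)=\frac{\varepsilon}{16\pi|\log\varepsilon|}\,\big(\beta+o(1)\big).$$
This proves (c).

If $\beta<0$, the positive zero $x_\varepsilon$ tends to $0$. Taylor's formula gives
$$x_\varepsilon^2\sim-\frac{6g_\varepsilon''(0)}{\partial_v^4G(p)},$$
which is the rate in (d). The separation is exactly $p\pm(x_\varepsilon v+y_\varepsilon(x_\varepsilon)v^\perp)$, with $y_\varepsilon(x_\varepsilon)=o(x_\varepsilon)$; the formula for $\xi_2-\xi_1$ in (d) is understood up to this lower-order transverse term.

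Finally, by equivariance and injectivity, $p$-periodicity would force $\xi_2-\xi_1=p$. Evenness with centres near $0,p$ would force $\xi_i=-\xi_i$, and again $\xi_2-\xi_1=p$. Both contradict $x_\varepsilon\ne0$. ∎
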